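# Camera-based certification of high-dimensional entanglement with optimal tolerance to accidental coincidences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-photon cameras probe spatially entangled photon pairs over thousands of modes at once, but they also record many accidental coincidences. Guitter *et al.* found that, with present cameras, the standard criteria certify entanglement only if the accidentals are subtracted or the state is assumed Gaussian. Here, we show theoretically that both steps can be dropped. A random astigmatic phase mask is placed in each arm, and raw coincidences are counted in a disc and in a ring around it. The difference of the two counts bounds the Schmidt number of any state from below, and the disc count alone obeys a sharp Einstein-Podolsky-Rosen (EPR) steering inequality. For Gaussian pairs that make up a fraction $v$ of the coincidences, these tests certify entanglement when $\Delta x_-\Delta k_+<\sqrt v$ and steering when $\Delta x_-\Delta k_+<v/2$, whatever the background. No measurement can guarantee a better entanglement threshold. In a model based on the published Tpx3Cam correlation widths, the protocol tolerates 98% of accidentals, whereas every criterion built on the two usual configurations fails at 50%.

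## 1. Introduction

An entanglement test can be used in an adversarial setting only if it holds for every state that the source might emit. Subtracting accidental coincidences and fitting a Gaussian to the correlation peak both break this requirement.

One or both steps have been used to certify photon pairs from Spontaneous Parametric Down-Conversion (SPDC) with electron-multiplying cameras [1], single-photon avalanche diode (SPAD) arrays [2] and the time-stamping Tpx3Cam [3]. Guitter *et al.* [4] examined what happens when both are removed. With raw position and momentum data, neither the EPR-Reid criterion [5] nor the entropic criterion [6] was violated, even for a 6 ns coincidence window. They estimated that a resolution of 10–100 ps would be needed, and left open the design of a more robust protocol.

In finite dimension, strong noise tolerance is obtained from many mutually unbiased bases (MUBs), both for entanglement [7,8] and for steering [9]. Related methods certify the dimension with one untrusted party [10], or use arbitrary [11] or random [12] bases. They all need measurements on a chosen finite set of modes, which camera pixels do not directly provide.

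For continuous variables, intermediate propagation planes have been considered [13], as have Schmidt number witnesses built from second moments [14]. Second moments are very sensitive to a broad background. The closest work to ours is that of Liu *et al.* [15], who show that the overlap with the unnormalized EPR state is a lower bound on the Schmidt number. They express it as an integral of phase-space correlations, to be obtained from characteristic-function, Wigner-function or homodyne measurements.

In this work, we show that a smoothed form of this overlap equals the difference of two raw counts in one accumulated camera image. The resulting test holds for finite pixels and multi-photon light, and we prove that its noise tolerance is optimal. We also derive a steering inequality for the same data, and prove that the two usual configurations cannot reach this tolerance. The work is theoretical: the predictions below are evaluations of closed formulas.

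## 2. Proposed Experimental Setup

We write transverse vectors as complex numbers, $x=x_h+ix_v$ and $k=k_h+ik_v$. Positions are in units of a freely chosen length $\ell$, and momenta in units of $1/\ell$. For the two photons, we set $x_-=x_1-x_2$ and $k_+=k_1+k_2$.

The setup is that of Ref. [4] with a programmable phase mask added in each arm. The acquisition is divided into rounds. In each round, a complex number $\tau$ is drawn from the unit disc with density $2/[\pi(1+|\tau|^2)^2]$, and one of two configurations is chosen with equal probability. Upper signs refer to arm 1.

- **Imaging configuration.** The masks $\exp[\mp\frac i2\mathrm{Re}(\tau^*k^2)]$ lie in a Fourier plane. The camera reads $x_1+\tau k_1^*$ and $x_2-\tau k_2^*$, whose difference is $D=x_-+\tau k_+^*$.
- **Fourier configuration.** The masks $\exp[\pm\frac i2\mathrm{Re}(\tau^*x^2)]$ lie in an image plane. The camera reads $k_1+\tau x_1^*$ and $k_2-\tau x_2^*$, whose sum is $D=k_++\tau x_-^*$.

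The two masks are opposite astigmatisms, so they preserve the narrow correlation peak of an entangled pair, as in nonlocal aberration cancellation [16]. Pixelation is handled by random sub-pixel shifts (Supplementary document, section 1).

Each coincidence, genuine or accidental, is assigned the number

$$t=\frac{|D|^2}{1+|\tau|^2}.\tag{1}$$

For a threshold $t_0>0$ fixed in advance, let $P_{\rm disc}$ be the probability that $t\le t_0$, and $P_{\rm ring}$ the probability that $t_0<t\le 2t_0$. Both are normalized by all coincidences and averaged over the settings.

The light may be in any state that is independent of the setting. The apparatus is trusted, in the following sense:

- The optics act as specified, and coincidences are selected from time stamps alone.
- Photons are detected independently, with an efficiency that depends on neither position nor setting (fair sampling).
- Dark counts are uniform and independent of the light.

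**Result 1 (Schmidt number).** *Every state of Schmidt number at most $r$ satisfies*

$$0\le W\equiv\frac{4\,(P_{\rm disc}-P_{\rm ring})}{t_0^2}\le r.\tag{2}$$

In particular, $W>1$ certifies entanglement. The ring term is part of a linear witness that holds for all states, so it involves no estimate of the background. The lower bound in Eq. (2) shows that accidentals of any shape can dilute the signal but never contribute negatively.

The reason is that $x_-$ and $k_+$ commute, so they have an ordinary joint probability density. A large value of $(x_-,k_+)$ falls in the disc and in the ring equally often when the mask is random. The difference of the counts therefore measures the density near the origin, which the Schmidt number limits (Supplementary document, section 2).

The EPR-Reid criterion certifies steering, which is stronger than entanglement. The same data give a steering test.

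**Result 2 (steering).** *Replace arm 2 by an arbitrary device that is told the setting and chooses the centre of the disc. Every state of Schmidt number at most $r$ satisfies*

$$S\equiv\frac{P_{\rm disc}}{t_0}\le\sqrt r.\tag{3}$$

*Every local-hidden-state model for arm 1 satisfies $S\le1$, and this constant cannot be lowered.*

The proof is in the Supplementary document, section 3.

To see when the inequalities are violated, write the detected state as $\rho=v\rho_0+(1-v)\rho_{\rm bg}$, where $\rho_{\rm bg}$ is arbitrary. Suppose that in $\rho_0$ the variables $x_-$ and $k_+$ are independent isotropic Gaussians, with widths $\Delta x_-$ and $\Delta k_+$ per axis. This model serves only to predict the outcome and plays no part in the certification. Set $\varepsilon=\Delta x_-\Delta k_+$, $\ell^2=\Delta x_-/\Delta k_+$ and $t_0=2\varepsilon\theta$. Then (Supplementary document, section 5)

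$$W\ge\frac{v}{\varepsilon^2}\left(\frac{1-e^{-\theta}}{\theta}\right)^2,\qquad S\ge\frac{v}{2\varepsilon}\,\frac{1-e^{-\theta}}{\theta}.\tag{4}$$

For a small enough disc, the tests therefore certify

$$\text{Schmidt number}>r\ \text{ if }\ \Delta x_-\Delta k_+<\sqrt{v/r},\qquad\text{steering if }\ \Delta x_-\Delta k_+<v/2.\tag{5}$$

At $v=1$, the second condition is exactly the EPR-Reid threshold of $1/2$. The first condition cannot be improved, as the next result shows (Supplementary document, section 4).

**Result 3 (optimality).** *Let the pixel size be negligible. Let $\rho_0$ be the pure state $\Psi=\sum_jc_jf_j(x_1)f_j^*(x_2)$, with orthonormal $f_j$, $c_j\ge0$ and $C=\sum_jc_j<\infty$.*

*(a) Let $r\le C/\max_jc_j$ be a positive integer. If $v>r/C^2$, then for small enough $t_0$ one has $W>r$ for every background. If $v\le r/C^2$, there is a background for which $\rho$ has Schmidt number at most $r$. For the double-Gaussian state with $\varepsilon<1$, one has $C=1/\varepsilon$, and this covers all $r\le(1+\varepsilon)^2/(4\varepsilon^2)$.*

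*(b) Let $\Psi$ have $d$ equal coefficients, and let the background be the product of its marginals, as for photons from different pairs. Then, for every $v$ and small enough $t_0$, $\lceil W\rceil$ is the exact Schmidt number of $\rho$.*

No reanalysis of unmasked data can give the same tolerance. Consider the Gaussian model of the Supplementary document, section 5, in which the accidental peaks are $m$ times wider than the genuine ones.

**Result 4 (limit of the two usual configurations).** *In this model, if $m\varepsilon\ge1$ and $v\le1/2$, a separable state reproduces exactly the joint probability distributions (JPDs) of both position and momentum.*

Ref. [4] reports $\varepsilon=0.132$ for the Tpx3Cam and $\varepsilon=0.219$ for the SPAD array, with accidental peaks about an order of magnitude wider. Table 1 takes these widths, which include pixel blur, as those of the Gaussian model with $m=10$.

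**Table 1.** Largest fraction $1-v$ of accidentals for which each test succeeds on raw data, in the Gaussian model.

| Test | Tpx3Cam | SPAD array |
|---|---|---|
| EPR-Reid criterion with true variances | 2.8% | 1.3% |
| Any test using only first and second moments | ≤ 6.7% | ≤ 3.7% |
| Any test using only the two unmasked JPDs | ≤ 50% | ≤ 50% |
| Steering, Eq. (3), $t_0=\varepsilon$ | 66% | 44% |
| Entanglement, Eq. (2), $t_0=\varepsilon$ | 97% | 92% |
| Entanglement, Eq. (2), $t_0\to0$ | 98% | 95% |

The last three rows are guaranteed values, valid for any background. With the Tpx3Cam widths and $t_0=\varepsilon$, Eq. (4) gives $W\ge35.5\,v$. This certifies a Schmidt number of at least 18 at $v=1/2$, where unmasked data cannot even certify entanglement.

At the nominal rate $R=10^7$ pairs/s of Ref. [4], photons from different pairs produce $2R\Delta T$ accidentals per genuine coincidence for a window $|t_1-t_2|<\Delta T$ on the arrival times. This ratio is 0.12 at 6 ns. Equation (2) tolerates a ratio of 34, which corresponds to $\Delta T=1.7\ \mu$s. Other noise sources would shorten this window.

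## 3. Conclusion

We have given a camera protocol that certifies high-dimensional entanglement and steering from raw coincidences, with no model of the state. It lowers the required fraction of genuine coincidences to $(\Delta x_-\Delta k_+)^2$, the best value that can be guaranteed against an arbitrary background. According to the model above, the time resolution of existing cameras is sufficient.

The protocol remains to be tested. It needs new acquisitions with phase masks, and Table 1 is a prediction rather than a reanalysis of the data of Ref. [4]. It also relies on fair sampling and on calibrated optics, which matters because small measurement errors can mimic high-dimensional entanglement [17]. Finally, we have not shown that the steering threshold is optimal among all measurements.

**Data availability.** No data were generated for this work.

---

# Supplementary Document

A state has Schmidt number at most $r$ if it lies in the closed convex hull of the pure states of Schmidt rank at most $r$. Since $W$ and $S$ are expectations of bounded operators, it suffices to prove Eqs. (2) and (3) for such pure states.

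## 1. Detailed measurement model

**Multi-photon light.** Suppose that the light of one round has Schmidt number at most $r$ between the arms. Uniform loss is a local channel, and counting the photons of each arm in each time bin is a local measurement. Both commute with the spatial optics, so they can be placed before them.

Condition on the time record. It fixes the list of coincidences and is independent of the setting. Label the photons of each bin in random order. The optics and the camera act on each photon separately, so the two coordinates of a given coincidence result from a measurement on the reduced spatial state of those two photons.

This state is obtained by local Kraus operators, which cannot increase the Schmidt rank. It therefore has Schmidt number at most $r$ and is independent of the setting. Hence it is enough to treat one photon per arm.

**Pixels.** We use subtractive dither [18]. In each round, a tilt on the mask shifts the image of arm $j$ by a vector $d_j$. The two shifts are independent and uniform over one pixel. If a photon has coordinate $X_j$ before the shift, we report the centre of the pixel containing $X_j+d_j$, minus $d_j$.

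For every $X_j$, the point $X_j+d_j$ is uniform modulo the pixel lattice. The reported value is thus $X_j+e_j$, where $e_j$ is uniform over a centred pixel and independent of $X_j$.

Let $\xi$ denote the error $e_1-e_2$ of the imaging configuration, and $\eta$ the error $e_1+e_2$ of the Fourier configuration. Only one of them occurs physically in a given round. The other is drawn in software from its known law, and we add $\tau\eta^*$ (imaging) or $\tau\xi^*$ (Fourier) to the result. The recorded value is then

$$D=(x_-+\xi)+\tau(k_++\eta)^*\quad\text{or}\quad D=(k_++\eta)+\tau(x_-+\xi)^*.\tag{S1}$$

Pixelation is therefore exactly an independent random displacement of $(x_-,k_+)$, with the same law for all settings. Such a displacement is a local operation, so Eq. (2) is unaffected.

For Eq. (3), $d_1$ and the software noise are kept from arm 2. Conditioned on $e_1$ and on the software noise, their only effect is to move the centre of the disc, which the proof leaves arbitrary.

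**Dark counts.** Superimpose the two images, inverting one of them in the Fourier configuration. Choose the accepted region $\Omega_1$ of arm 1 to contain both beams, and that of arm 2 to contain $\Omega_1$. Both margins must exceed the largest offset that can give $t\le2t_0$.

If a coincidence contains a dark count, condition on the other event; if both are dark, condition on that of arm 1. The dithered coordinate of the dark count is uniform over a set containing the disc and the ring. These have equal areas, so the mean contribution to $W$ is zero.

In Eq. (3), dark counts of arm 2 are part of the arbitrary device. A dark count of arm 1 falls in the disc with probability at most $2\pi t_0/|\Omega_1|$. This is at most $t_0$ provided that $|\Omega_1|\ge2\pi$, which we require.

## 2. Correlation peak averaged over the masks

We prove Result 1. Set $z=(x_-,k_+^*)\in\mathbb C^2$. Represent the setting by the unit vector $\omega\propto(1,\tau)$ in the imaging configuration, and $\omega\propto(\tau^*,1)$ in the Fourier configuration. In both cases,

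$$t=|\omega_1z_1+\omega_2z_2|^2.\tag{S2}$$

**Average over the settings.** The ratio $\zeta=\omega_2/\omega_1$ equals $\tau$ or $1/\tau^*$. The map $\tau\mapsto1/\tau^*$ preserves the measure $d^2\tau/(1+|\tau|^2)^2$. Hence $\zeta$ has density $1/[\pi(1+|\zeta|^2)^2]$ on the whole plane, which means that $\omega$ is uniform on the Bloch sphere.

For fixed $z\neq0$, we have $t=|z|^2(1+\cos\vartheta)/2$, where $\vartheta$ is the Bloch angle between $\omega$ and $z^*$. Since $\cos\vartheta$ is uniform on $[-1,1]$,

$$t\ \text{is uniform on}\ [0,|z|^2].\tag{S3}$$

Writing $Z=|z|^2$, the probability of the disc minus that of the ring is

$$\phi(Z)=\begin{cases}1,&Z\le t_0,\\ (2t_0-Z)/Z,&t_0<Z\le2t_0,\\ 0,&Z>2t_0.\end{cases}\tag{S4}$$

This cancellation is a finite-size form of the local inversion of the complex Radon transform [19]. It is also the continuous counterpart of reconstruction from a complete set of MUBs [20].

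The ball $|z|^2\le Z$ has volume $\pi^2Z^2/2$, so

$$\int\phi(|z|^2)\,d^4z=\pi^2\int_0^{2t_0}\phi(Z)\,Z\,dZ=\pi^2t_0^2.\tag{S5}$$

**Bound on the density.** The four real components of $z$ commute. For a pure state, their joint density is

$$g(z)=\frac1{4\pi^2}\left|\int\Psi(x+x_-,x)\,e^{-ik_+\cdot x}\,d^2x\right|^2,\tag{S6}$$

where the dot is the scalar product of the plane. For each setting, $D$ is a function of these commuting operators, so its law follows from $g$.

Insert a Schmidt decomposition $\Psi=\sum_{j=1}^rc_ja_j(x_1)b_j(x_2)$. By the Cauchy-Schwarz inequality, each integral $\int a_j(x+x_-)b_j(x)e^{-ik_+\cdot x}d^2x$ has modulus at most 1. Therefore

$$4\pi^2g(z)\le\Big(\sum_jc_j\Big)^2\le r.\tag{S7}$$

This step is the known overlap bound [15,21]. Combining Eqs. (S4) and (S5) gives

$$W=\frac{\int4\pi^2g(z)\,\phi(|z|^2)\,d^4z}{\int\phi(|z|^2)\,d^4z}.\tag{S8}$$

Since $\phi\ge0$, every state has $W\ge0$, and Eq. (S7) gives $W\le r$. ∎

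If $g$ is continuous at the origin, Eq. (S8) also shows that $W\to4\pi^2g(0)$ as $t_0\to0$.

## 3. EPR-steering inequality

We prove Result 2. We bound an average of positive operators through their pairwise overlaps, a method used for finitely many measurements in Ref. [22].

**Overlap of two discs.** In the Fourier configuration, $k+\tau x^*=\tau(x+\zeta k^*)^*$. In both configurations, arm 1 therefore measures

$$x+\zeta k^*=U_\zeta^\dagger\,x\,U_\zeta,\qquad U_\zeta=\exp[-\tfrac i2\mathrm{Re}(\zeta^*k^2)].$$

The event $t\le t_0$ is described by a projector $\Pi=U_\zeta^\dagger\chi(x)U_\zeta$, where $\chi$ is the indicator of a disc of area $\pi t_0(1+|\zeta|^2)$.

For two settings with $\zeta\ne\zeta'$, we have $U_\zeta U_{\zeta'}^\dagger=U_{\zeta-\zeta'}$. Its quadratic form has eigenvalues $\pm|\zeta-\zeta'|$. By the Fresnel integral, its position kernel has constant modulus $1/(2\pi|\zeta-\zeta'|)$. For any two disc centres,

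$$\mathrm{Tr}(\Pi\Pi')=\|\chi U_{\zeta-\zeta'}\chi'\|_{\rm HS}^2=\frac{t_0^2}{4y},\qquad y=\frac{|\zeta-\zeta'|^2}{(1+|\zeta|^2)(1+|\zeta'|^2)},\tag{S9}$$

where HS denotes the Hilbert-Schmidt norm. Since $y=|\omega_1\omega_2'-\omega_2\omega_1'|^2$, Eq. (S3) shows that $y$ is uniform on $[0,1]$ for each fixed $\omega$. Thus

$$\mathbb E_{\omega'}\,y^{-1/2}=2.\tag{S10}$$

**Average over the settings.** Let $\Psi$ have Schmidt rank at most $r$. Compress the measurement operators $M_{a|\omega}$ of arm 2 to the support of $\Psi$ in that arm. They then sum to the identity on a space of dimension at most $r$.

Each outcome $a$ selects a projector $\Pi_{a|\omega}$. The device may also decline to answer, which counts as a miss and corresponds to $\Pi_{a|\omega}=0$. Define

$$B_\omega=\sum_a\Pi_{a|\omega}\otimes M_{a|\omega},\qquad B=\mathbb E_\omega B_\omega,\qquad p_\omega=\langle\Psi|B_\omega|\Psi\rangle.$$

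Then $0\le B_\omega\le1$ and $P_{\rm disc}=\langle\Psi|B|\Psi\rangle=\mathbb E\,p_\omega$. By Eq. (S9),

$$\big\|\sqrt{B_\omega}\sqrt{B_{\omega'}}\big\|^2\le\mathrm{Tr}(B_\omega B_{\omega'})\le\frac{t_0^2}{4y}\sum_{a,a'}\mathrm{Tr}(M_{a|\omega}M_{a'|\omega'})\le\frac{rt_0^2}{4y}.$$

It follows that

$$P_{\rm disc}^2\le\|B\Psi\|^2=\mathbb E_{\omega,\omega'}\langle\Psi|B_\omega B_{\omega'}|\Psi\rangle\le\mathbb E_{\omega,\omega'}\Big[\frac{\sqrt r\,t_0}{2\sqrt y}\sqrt{p_\omega p_{\omega'}}\Big]\le\sqrt r\,t_0P_{\rm disc}.$$

The last step uses $\sqrt{p_\omega p_{\omega'}}\le(p_\omega+p_{\omega'})/2$ and Eq. (S10). This proves Eq. (3). A local-hidden-state model is a mixture of strategies in which arm 2 is one-dimensional, so it obeys $S\le1$.

**Sharpness.** Send the state $\pi^{-1/2}e^{-|x|^2/2}$ into arm 1, and always centre the disc at the origin. At ideal resolution, $t$ is exponential with mean 1 for every setting. Hence $S=(1-e^{-t_0})/t_0$, which tends to 1 as $t_0\to0$. ∎

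## 4. Optimality

We prove Result 3.

**(a) Detection.** Insert $\Psi=\sum_jc_jf_jf_j^*$ in Eq. (S6). Each term is continuous in $z$, and the series converges uniformly because $C<\infty$. Hence $g$ is continuous, with $4\pi^2g(0)=C^2$. Since the background contributes non-negatively, $W(\rho)\ge vW(\Psi)$, and the right side tends to $vC^2$ as $t_0\to0$.

**(a) Converse.** In finite dimension, this threshold is known from the robustness of entanglement of pure states [23]. We give a direct proof that covers infinite dimension.

The numbers $q_j=rc_j/C$ are at most 1 and sum to $r$. Lay half-open intervals of lengths $q_j$ end to end on $[0,r)$. Draw $u$ uniformly in $[0,1)$, and let $J$ be the set of intervals hit by $u,u+1,\dots,u+r-1$. Then $J$ has exactly $r$ elements and contains $j$ with probability $q_j$.

The vector $\Phi_J=r^{-1/2}\sum_{j\in J}f_jf_j^*$ has Schmidt rank $r$, and its mean is $(\sqrt r/C)\Psi$. A covariance operator is positive, so

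$$\sigma\equiv\mathbb E\,|\Phi_J\rangle\langle\Phi_J|\ \ge\ \frac r{C^2}|\Psi\rangle\langle\Psi|.$$

For $v\le r/C^2$, we can thus write $\sigma=v|\Psi\rangle\langle\Psi|+(1-v)\rho_{\rm bg}$ with a valid state $\rho_{\rm bg}$. By construction, $\sigma$ has Schmidt number at most $r$.

With $\ell^2=\Delta x_-/\Delta k_+$, the double-Gaussian state is

$$\Psi\propto\exp\Big(-\frac{|x_1-x_2|^2}{4\varepsilon}-\frac{\varepsilon|x_1+x_2|^2}{4}\Big).$$

Mehler's formula expands it in Hermite-Gauss modes, with $c_{jl}=(1-\mu^2)\mu^{j+l}$ and $\mu=(1-\varepsilon)/(1+\varepsilon)$. Hence $C=(1+\mu)/(1-\mu)=1/\varepsilon$, and $C/\max c_{jl}=(1-\mu)^{-2}=(1+\varepsilon)^2/(4\varepsilon^2)$.

**(b)** Here $\rho$ is the $d\times d$ isotropic state, with fidelity $F=v+(1-v)/d^2$ to $\Psi$. Terhal and Horodecki [21] proved that such a state has Schmidt number $r$ exactly when $(r-1)/d<F\le r/d$.

By Eq. (S6), $g$ is continuous and $4\pi^2g(0)=dF$, so $W\to dF$. For small $t_0$, we therefore have $W>\lceil dF\rceil-1$. Result 1 gives $W\le\lceil dF\rceil$. ∎

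## 5. Gaussian Model

**Equation (4).** With $\ell^2=\Delta x_-/\Delta k_+$, the four components of $z$ are independent centred Gaussians of variance $\varepsilon$. For every setting, $t$ is then exponential with mean $2\varepsilon$. For $t_0=2\varepsilon\theta$, the state $\rho_0$ gives

$$P_{\rm disc}=1-e^{-\theta},\qquad P_{\rm disc}-P_{\rm ring}=(1-e^{-\theta})^2.$$

The background contributes non-negatively to both quantities, which yields Eq. (4).

**Model of Result 4.** Let $\varepsilon<1$ and $m\varepsilon\ge1$. Take $\rho_0$ to be the centred Gaussian state in which, on each axis, the variables $x_\pm=x_1\pm x_2$ and $k_\pm=k_1\pm k_2$ are uncorrelated, with

$$\mathrm{Var}\,x_-=\mathrm{Var}\,k_+=\varepsilon,\qquad\mathrm{Var}\,x_+=\mathrm{Var}\,k_-=(2m^2-1)\varepsilon.$$

This state exists because $(2m^2-1)\varepsilon^2\ge1$. Each photon has position and momentum variances $m^2\varepsilon/2$. The background is the product of the marginals, $\rho_1\otimes\rho_2$, whose peaks have variance $m^2\varepsilon$.

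**Proof of Result 4.** On each axis, the covariance matrix $\Sigma$ of $(x_1,x_2)$ in $\rho_0$ has smallest eigenvalue $\varepsilon/2$. A minimum-uncertainty wave packet with momentum variance $m^2\varepsilon/2$ has position variance $s^2=1/(2m^2\varepsilon)$. Since $m\varepsilon\ge1$, we have $s^2\le\varepsilon/2$, so $\Sigma-s^2I\ge0$.

Give each photon such a packet, with zero mean momentum. Draw the two centres from the Gaussian law of covariance $\Sigma-s^2I$. The resulting state $\sigma_x$ is separable. It has the position JPD of $\rho_0$ and the momentum JPD of $\rho_1\otimes\rho_2$.

Exchanging position and momentum gives a separable state $\sigma_k$, with the momentum JPD of $\rho_0$ and the position JPD of $\rho_1\otimes\rho_2$. For $v\le1/2$, the separable state

$$v\sigma_x+v\sigma_k+(1-2v)\rho_1\otimes\rho_2$$

has the same two JPDs as $v\rho_0+(1-v)\rho_1\otimes\rho_2$. ∎

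**First two rows of Table 1.** In the raw mixture, $x_-$ and $k_+$ have variance

$$V=\varepsilon\,[1+(m^2-1)(1-v)].$$

The EPR-Reid criterion, in the form used in Ref. [4], requires $V<1/2$.

The variables $x_+$ and $k_-$ have variance $2m^2\varepsilon-V\ge V$. If $V\ge1$, the covariance matrix therefore dominates that of the oscillator ground state. It is then reproduced by a mixture of product coherent states, and no test based only on first and second moments can succeed.

## 6. Uncertainties

Coincidences of the same round share a setting, so the round is the statistical unit. In round $b$, let $Y_b=(N_{\rm disc}-N_{\rm ring})/N$, where $N$ is the total number of coincidences. Set $Y_b=0$ if $N=0$.

Suppose that, conditioned on all earlier records, the light of each round has Schmidt number at most $r$. Let $\beta=rt_0^2/4$, and take $\beta\le1$. Sections 1 and 2 give $\mathbb E[Y_b\,|\,\text{past}]\le\beta$.

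Fix $0<\lambda\le1/4$ in advance, and define

$$M=\prod_b\,[1+\lambda(Y_b-\beta)].$$

Each factor is positive and has conditional mean at most 1. Hence $\mathbb EM\le1$, and Markov's inequality gives $\Pr(M\ge1/\alpha)\le\alpha$. Observing $M\ge1/\alpha$ thus rejects the hypothesis at level $\alpha$, without assuming independent rounds. This is the test-martingale method of Ref. [24]. It applies to Eq. (3) with $Y_b=N_{\rm disc}/N$ and $\beta=\sqrt r\,t_0\le1$, provided that the time record is independent of the setting.

To estimate the cost, use $\ln(1+u)\ge u-u^2$ for $u\ge-1/2$. Each round then increases $\mathbb E\ln M$ by at least

$$\lambda\,\mathbb E(Y-\beta)-\lambda^2\,\mathbb E(Y-\beta)^2.$$

Take the Tpx3Cam model with 90% accidentals, $t_0=\varepsilon$, $r=1$ and only one coincidence per round. Then $\mathbb E(Y-\beta)\ge0.0111$, and

$$\mathbb E(Y-\beta)^2\le\mathbb EY^2=0.1(1-e^{-1})+0.9(1-e^{-0.01})<0.073.$$

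With $\lambda=0.076$, the increase is at least $4.2\times10^{-4}$ per round. The mean of $\ln M$ therefore reaches the value needed for $\alpha=10^{-6}$ within $3.3\times10^4$ rounds.
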